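\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Cox rings of blow-ups of the plane at ten or more points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow-up of the plane at $r\ge 10$ very general points, in any characteristic. We prove that the $i$-th syzygies of the residue field over the infinitely generated ring $\Cox(X)$ are generated in anticanonical degree at most $i$, for every $i$. Equivalently, a natural subalgebra of $\Cox(X)$, which contains the sections of all nef effective divisors of positive degree, is Koszul. The same holds for independent points on a cubic curve. The case $i\le2$ is proved for all $r\ge8$, and includes the Batyrev--Popov conjecture for every del Pezzo surface of degree one.
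\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the blow-up of $\bP^2$ at $r$ distinct points over an algebraically closed field $k$. Its \defi{Cox ring}
\[
\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)
\]
is graded by $\Pic(X)$, and more coarsely by the \defi{degree} $\deg D=-K_X\cdot D$.

For del Pezzo surfaces with $4\le r\le 8$, Batyrev and Popov found generators of degree one and conjectured that the relations are quadratic \cite{BP}. After work of Stillman, Testa and Velasco \cite{STV} and of Laface and Velasco \cite{LV}, the last case $r=8$ was settled by Testa, V\'arilly-Alvarado and Velasco \cite{TVV}, who assume in characteristic two that the surface is ``sweeping''. Sturmfels and Xu \cite{SX} gave another proof for general surfaces in characteristic zero. The Koszul property for $r\le5$ appears in \cite{STV}, and further syzygetic invariants are computed in \cite{PW}. For generators and relations of related finitely generated Cox rings, see \cite{AP,BeP}.

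For $r\ge9$ very general points there are infinitely many exceptional curves \cite{Na}, so $\Cox(X)$ is not finitely generated. We show that the theorem of \cite{TVV} nevertheless persists, and that from ten points on it extends to syzygies of every order.

\begin{definition}
The surface $X$ is \defi{cubic-generic} if $|{-K_X}|$ contains an integral curve $C$ such that $\Pic(X)\to\Pic(C)$ is injective.
\end{definition}

For example, one may blow up multiplicatively independent points of the smooth locus $k^*$ of a nodal cubic. When we speak of very general points, $k$ is uncountable.

On both kinds of surface, an effective class is uniquely $P+N$, where $N$ collects the exceptional curves that it meets negatively (see \S\ref{S:notation}). Let $\Gamma$ be the monoid of effective classes with $P=0$ or $\deg P>0$, and put
\[
\Cox^+(X)=\bigoplus_{D\in\Gamma}H^0(X,D).
\]
This subalgebra contains the sections of all nef effective classes of positive degree. It equals $\Cox(X)$ if $r=8$. If $X$ is cubic-generic, then it generates $\Cox(X)$ together with the equation of $C$.

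\begin{theorem}\label{T:main}
Let $r\ge10$, and let $X$ be very general or cubic-generic. Then $\Cox^+(X)$ is a Koszul algebra, and for every $i\ge0$
\begin{equation}\label{E:main}
\Tor_i^{\Cox(X)}(k,k)_D=0\qquad\text{whenever }-K_X\cdot D>i .
\end{equation}
\end{theorem}

The cases $i=1,2$ of \eqref{E:main} bound the degrees of generators and relations. They form the first step of the proof, and hold in a larger range.

\begin{theorem}\label{T:quad}
Let $X$ be very general or cubic-generic with $r\ge8$, or let $X$ be any del Pezzo surface of degree one. Then $\Cox^+(X)$ is a quadratic algebra, and \eqref{E:main} holds for $i\le2$.
\end{theorem}

In particular, the sweeping hypothesis in \cite{TVV} is unnecessary.

\begin{remark}
The bound \eqref{E:main} is attained for every $i$. Indeed, the classes orthogonal to a conic span an algebra retract of $\Cox(X)$ which is a complete intersection of $r-3$ quadrics. We use no conjecture on the dimensions of linear systems. We do not obtain the Koszul property for $r=8,9$: Sections~\ref{S:steps}--\ref{S:high} need $r\ge10$.
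\end{remark}

We restrict sections to $C$ and filter the resulting ring by ideals generated in degree one, starting with the generators of largest self-intersection. This is the method of Koszul filtrations of Conca, Trung and Valla \cite{CTV}. Most of the colon ideals need to be checked only in degree three, much as in the Poincar\'e--Birkhoff--Witt criterion \cite[Chapter~4]{PP}. The Weyl group reduces that check to seven classes, however large $r$ is. The use of a cubic and of the Weyl group to control linear systems goes back to Nagata \cite{Na} and Harbourne \cite{Ha}, and the argument of \S\ref{S:quad} is a variant of the capturing of curves in \cite{LV,TVV}.

Sections~\ref{S:notation} and~\ref{S:cubic} contain preliminaries, and \S\ref{S:quad} proves quadratic generation on $C$. The filtration is constructed in \S\ref{S:steps}, and its colon ideals are computed in \S\S\ref{S:three},\,\ref{S:high}. Both theorems are deduced in \S\ref{S:end}.

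\section{Notation and background on blow-ups of the plane}\label{S:notation}

Throughout, $r\ge8$ and $X$ is very general or cubic-generic.

\subsection{Markings}
Let $L,E_1,\dots,E_r$ be the usual basis of $\Pic(X)$. The Weyl group $W$ is generated by the reflections $s_\alpha x=x+(x\cdot\alpha)\alpha$ in the simple roots $L-E_1-E_2-E_3$ and $E_i-E_{i+1}$. By a root we mean a $W$-translate of a simple root, and by a \defi{marking} a $W$-translate of the basis.

Every marking comes from a blow-up of $\bP^2$ at distinct points. For very general $X$ this is in \cite{Na}. On a cubic-generic $X$, every integral curve other than $C$ has positive degree. Hence no three of the points are ever collinear, and quadratic transformations can be iterated.

The translates of $E_r$, $L-E_1$ and $L$ are called \defi{exceptional curves} (or just \defi{curves}), \defi{conics} and \defi{twisted cubics}. The \defi{fibers} of a conic are its $r-1$ reducible members, and its \defi{components} are the components of its fibers. Two disjoint curves are \defi{neighbors}; their difference is a root.

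A real class is \defi{dominant} in a marking if it is nonnegative on the simple roots. We use the following facts \cite[\S\S3.11--3.12]{Kac}. The classes that are dominant in some marking form a convex cone, the Tits cone. A class that is negative on exactly $\ell$ positive roots becomes dominant after $\ell$ simple reflections. If $x,y$ are dominant, then $x\cdot wy\ge x\cdot y$ for all $w\in W$.

A nonzero integral class is \defi{standard} if it lies in the Tits cone and is nonnegative on all exceptional curves. Equivalently, in some marking it is a sum of classes from the list
\begin{equation}\label{E:list}
L,\quad L-E_1,\quad 2L-E_1-E_2,\quad C_i=3L-E_1-\dots-E_i\quad(3\le i\le r).
\end{equation}
Sums of standard classes are standard. If $P$ is dominant and standard, then $P\cdot C_i\ge\deg P$. It follows that a standard class of degree $\ge0$ is nonnegative on all standard classes. It also follows that a standard class of positive degree has positive square or is a multiple of a conic; by Riemann--Roch it is effective.

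If two curves $F,G$ have $F\cdot G\geq1$, then $F+G$ is standard and nef, and it is a conic if $F\cdot G=1$. If a conic $Q$ has $Q\cdot G=1$, then $Q+G$ is standard of degree three and square one, so it is a twisted cubic.

\subsection{The monoid $\Gamma$}
An effective class $D$ has $D\cdot L\ge0$ in every marking, so reduction by quadratic transformations terminates and $D$ lies in the Tits cone. Put $N=\sum_F\max(0,-D\cdot F)F$ and $P=D-N$. Since two curves that meet have nef sum, the components of $N$ are disjoint and orthogonal to $P$, and $P$ is zero or standard. Multiplication by the equation of $N$ identifies $H^0(X,P)$ with $H^0(X,D)$. The function
\[
\pi(D):=\deg P=\deg D+\sum\nolimits_F\min(0,D\cdot F)
\]
is superadditive.

Let $\cH$ be the set of elements of $\Gamma$ of degree one. It consists of the exceptional curves and the standard classes of degree one. For $H\in\cH$ we have $\pi(D+H)\ge\pi(D)$. Equality forces $H$ to be a curve with $D\cdot H\le0$; in that case $P\cdot H=0$, and $D+H$ decomposes as $P+(N+H)$. Thus $\Gamma$ is a monoid, and it does not depend on $X$. A class is a sum of two effective classes in only finitely many ways.

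A standard $H\in\cH$ has $H\cdot Q\ge2$ for all conics $Q$. Indeed, its dominant form $dL-\sum m_iE_i$ involves some $C_i$, so $d-m_1\ge m_2+m_3\ge2$.

\subsection{Heights}
A \defi{height} is a real class $z$ in the Tits cone such that $x\mapsto z\cdot x$ is injective on $\Pic(X)$ and positive on curves and on standard classes. Every marking has a dominant height: take $\delta L-\sum\mu_iE_i$ with generic $\mu_1>\dots>\mu_r>0$ and $\delta>\sum\mu_i$.

The symbol $\eps$ denotes a positive infinitesimal. If $x,x'$ are in the Tits cone, then $x+\eps z$ and $x+\eps x'+\eps^2z$ differ in sign from $z$ on only finitely many roots. So each is dominant in a unique marking. A curve $F$ is \defi{lower} than $G$ for $\nu$ if $\nu\cdot F<\nu\cdot G$.

\begin{lemma}\label{L:lowest}
If $\nu$ is dominant, then $\nu\cdot E_r\le\dots\le\nu\cdot E_3\le\nu\cdot F$ for all other curves $F$. If $\nu$ is positive on the simple roots, then the inequalities are strict, and every curve other than $E_r,E_{r-1},E_{r-2}$ has at least three lower neighbors.
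\end{lemma}

\begin{proof}
Every curve is reached from $E_r$ by moves $F\mapsto s_\alpha F$ with $\alpha$ simple and $F\cdot\alpha>0$. For $j\ge4$ the only move from $E_j$ leads to $E_{j-1}$, which gives the inequalities. If $G$ is a lower neighbor of $F$, then $F-G$ is a positive root different from $\alpha$, so $s_\alpha G$ is a lower neighbor of $s_\alpha F$. Finally, $E_{r-3}$ has three lower neighbors.
\end{proof}

\section{Linear systems on the anticanonical curve}\label{S:cubic}

Until the end of \S\ref{S:koszulB}, the surface $X$ is cubic-generic. Let $s$ be the equation of $C$, and put
\[
B=\Cox(X)/(s)\subset\bigoplus\nolimits_DH^0(C,D).
\]
This is a domain. Since no nonzero effective divisor is disjoint from $C$, we have $B_D=0$ for $D\notin\Gamma$.

Call a class \defi{full} if it is an exceptional curve, a conic, or a standard class of positive degree and positive square. If $D$ is full, then
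\begin{equation}\label{E:full}
B_D=H^0(C,D),\qquad \dim B_D=\deg D .
\end{equation}
This is clear in the first two cases. In the third, $D$ is a sum of exceptional curves and copies of $C$ by \eqref{E:list}, so it is nef and big. Its members are therefore numerically connected and have only constant regular functions. As $H^1(X,\mathcal O_X)=0$, we get $H^1(X,-D)=0$ in any characteristic. Thus $H^1(X,D-C)=0$, which gives \eqref{E:full} and also $H^1(X,D)=0$.

For $H\in\cH$ we write $h$ for a generator of $B_H$, and similarly for other letters. It vanishes at a single smooth point $p_H$ of $C$. The points $p_H$ are distinct because $\Pic(X)\to\Pic(C)$ is injective. In particular:
\begin{equation}\label{E:two}
\text{if $y$ is standard of degree two, any two distinct monomials span $B_y$.}
\end{equation}

\begin{lemma}\label{L:sub}
Let $P$ be dominant, standard and full, and let $j\ge3$.
\begin{enumerate}
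\item If $\deg P\ge2$, then $P-E_j$ is full.
\item If $j\ge9$ and $P$ is not a conic, then $P-E_j$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P$ as a sum of classes \eqref{E:list}. The class $\omega-E_j$ is standard if $\omega$ is $L$, $2L-E_1-E_2$, or $C_i$ with $i<j$ or $i\le6$. So $P-E_j$ is standard if such a summand occurs.

Otherwise $P=a(L-E_1)+\sum_{i\ge\max(7,j)}c_iC_i$. Write $P=y+P'$, where $y=L-E_1$ if $a>0$, and $y\in\{C_7,2C_8\}$ is a partial sum if $a=0$. The second case occurs only in (1). Then $G=y-E_j$ is a curve with $G\cdot C_i\ge1$ for all $i\ge7$. Either $P'=0$, which is excluded in (2), or $P'$ involves some $C_i$, and then $G+P'$ is standard.

For (1) it remains to exclude $P-E_j=aQ$ with $Q$ a conic and $a\ge2$. In that case $c=Q\cdot E_j\ge1$. Each of the $r-1$ fibers of $Q$ has a component $F$ with $P\cdot F=E_j\cdot F\le c/2<ac-1=P\cdot E_j$. This contradicts Lemma~\ref{L:lowest}.
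\end{proof}

\begin{lemma}\label{L:gen}
If $x\in\Gamma$ is dominant of degree $\ge2$, then $B_x=e_rB_{x-E_r}+e_{r-1}B_{x-E_{r-1}}$. Hence $B$ is generated in degree one, and $\Gamma$ is generated by $\cH$.
\end{lemma}

\begin{proof}
If $x$ is not standard, then $E_r$ is a fixed component. If $x$ is a multiple of a conic, use the fibers containing $E_r$ and $E_{r-1}$. Otherwise the two summands are distinct hyperplanes, by Lemma~\ref{L:sub}, \eqref{E:full} and \eqref{E:two}.
\end{proof}

\section{Quadratic generation}\label{S:quad}

Fix a height $z$ and put $\theta(x)=x^2+2\eps z\cdot x$. Say that $H'\in\cH$ is \defi{earlier} than $H$ if $\theta(H')>\theta(H)$. For a curve $G$ we have
\begin{equation}\label{E:theta}
\theta(y-G)=\theta(y)-1-2(y+\eps z)\cdot G .
\end{equation}
For $H\in\cH$, let $V_H^+$ be the set of curves $F$ that are among the two lowest curves for $H+F+\eps z$. If $H+F$ is not standard, then $(H+F)\cdot F<0$, and so $F\in V_H^+$.

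\begin{lemma}\label{L:rewrite}
If $F$ is a curve not in $V_H^+$, then $hf$ lies in the ideal generated by the elements of $\cH$ earlier than $H$.
\end{lemma}

\begin{proof}
The class $y=H+F$ is standard. Let $G_1,G_2$ be the two lowest curves for $y+\eps z$. The classes $y-G_i$ lie in $\cH$ by Lemma~\ref{L:sub}, and they are earlier than $H$ by \eqref{E:theta}. Apply \eqref{E:two}.
\end{proof}

\begin{prop}\label{P:quad}
The algebra $B$ is quadratic.
\end{prop}

\begin{proof}
Let $\tilde B$ be the quotient of the polynomial ring on $\cH$ by the quadratic relations of $B$. We show that $\tilde B_D=B_D$ by induction on $n=\deg D\ge3$. The subspace $M_H=h\tilde B_{D-H}$ maps injectively to $B_D$. If $D\cdot F<0$ for a curve $F$, then $\tilde B_D=M_F$. If $D=aQ$ for a conic $Q$, then \eqref{E:two} gives $\dim\tilde B_D\le a+1$. So assume that $D$ is full, and use the marking in which $\nu=D+\eps z$ is dominant. We must show that $\dim\tilde B_D\le n$.

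\smallskip\noindent
{\bf Step 1:} $\tilde B_D=M_{E_r}+M_{E_{r-1}}+M_{E_{r-2}}$.

Let $H\in\cH$ with $x=D-H\in\Gamma$. By Lemma~\ref{L:gen}, $M_H$ is spanned by multiples of $hf$, where $F$ is one of the two lowest curves for $x+\eps\nu$. If $F\notin V_H^+$, these multiples lie in the sum of the $M_{H'}$ with $H'$ earlier than $H$.

Suppose that $F\in V_H^+$, and let $G$ be a neighbor of $F$ that is lower for $\nu$. If $x\cdot G\le x\cdot F$, then $G$ is lower for $x+\eps\nu$. Otherwise
\[
(H+F+\eps z)\cdot(F-G)=\nu\cdot(F-G)+x\cdot(G-F)-1>0 .
\]
Each alternative holds for at most one $G$, so $F\in\{E_r,E_{r-1},E_{r-2}\}$ by Lemma~\ref{L:lowest}. Induction along the finitely many $H$ completes this step.

\smallskip\noindent
{\bf Step 2:} For $r-2\le j<i\le r$, the class $D-E_i-E_j$ is full unless $D$ is a combination of $C_i,\dots,C_r$.

Write $D=dL-\sum m_lE_l$. By Lemma~\ref{L:sub}, it suffices to make $D-E_i$ dominant in a marking in which $E_j$ appears with index at least three. If $m_i<m_3$ or $d>m_1+m_2+m_3$, a permutation does this. Otherwise reflect in $L-E_1-E_2-E_i$. The coefficient of $L$ becomes $d-1$, and the three largest multiplicities add up to $\max(m_1-1,m_3)+\max(m_2-1,m_3)+m_3$. This is at most $d-1$ unless $m_1=m_3$, which is the excluded case.

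\smallskip\noindent
{\bf Step 3:} Conclusion.

Let $T\in\cH$, and let $F$ be a curve such that $D-T$ and $D-T-F$ are full. Then $\dim M_T=n-1$, and the image of $M_F$ in $\tilde B_D/M_T$ has dimension at most one. Any monomial divisible by $f$ and not by $t$ spans this image, since it does not vanish at $p_T$. So two such curves $F,F'$ have the same image as soon as there is a monomial of degree $D-F-F'$ not divisible by $t$. This holds if $D-F-F'$ is full and different from $T$.

Taking $T=E_r$ finishes the proof unless $D$ is a combination of $C_{r-1}$ and $C_r$, which forces $r\le9$. The same choice works for $r=8$ and $D=cC_7$, since $C_7-E_6$ and $C_7-E_7$ are curves other than $E_8$.

In the remaining cases $C_8$ occurs in $D$, and we take $T=C_8$. The classes $D-T$ and $D-T-E_j$ for $j\geq3$ are full. If $D$ is not a multiple of $C_r$, then Step~2 links $E_r$ to $E_{r-1}$ and to $E_{r-2}$. Finally, let $r=8$ and $D=cC_8$. For $c\ge4$, the class
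\[
D-E_i-E_j=(2C_8-E_i)+(2C_8-E_j)+(c-4)C_8
\]
is full or a sum of two curves. For $c=3$, the curve $F=4L-E_1-\dots-E_5-2(E_6+E_7+E_8)$ links $E_6,E_7,E_8$, since $D-T-F$ and the three classes $D-F-E_j$ are curves.
\end{proof}

\section{Closed sets and steps}\label{S:steps}

From here to the end of \S\ref{S:koszulB} we assume that $r\ge10$. For $U\subset\cH$, let $J(U)\subset B$ be the ideal generated by the $h$ with $H\notin U$, and put $B_U=B/J(U)$. Lemma~\ref{L:sub}(2) now applies to both $E_r$ and $E_{r-1}$, with the following consequences.

\begin{lemma}\label{L:ten}
\leavevmode
\begin{enumerate}
\item If $F,G$ are curves with $F\cdot G\ge2$, then $B_{F+G}$ is spanned by monomials with a standard factor.
\item If $H,H'\in\cH$ and $H'$ is standard, then there are two curves $G$ such that $\theta(H+H'-G)>\theta(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemmas~\ref{L:sub}(2) and~\ref{L:gen}. In (2), there are two curves $G$ for which $\beta=H'-G$ is standard of degree zero. Then $H\cdot\beta\ge0$, $\beta^2\ge0$ and $z\cdot\beta>0$, so $\theta(H+\beta)>\theta(H)$.
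\end{proof}

A set of curves is \defi{closed} for $z$ if it contains the lower neighbors of each of its elements. This depends only on the marking in which $z$ is dominant.

\begin{lemma}\label{L:closed}
For every $H\in\cH$, the set $V_H^+$ is closed for $\lambda=H+\eps z$.
\end{lemma}

\begin{proof}
Let $G$ be a neighbor of $F$ with $\lambda\cdot\alpha>0$, where $\alpha=F-G$, and suppose that $G\notin V_H^+$. We show that $F\notin V_H^+$. Let $G'$ be one of the two lowest curves for $\lambda+G$. Then $H'=H+G-G'$ lies in $\cH$ and is earlier than $H$. Since $s_\alpha F=G$,
\[
(\lambda+F)\cdot(F-s_\alpha G')=(\lambda+G)\cdot(G-G')+(1-G'\cdot\alpha)\,\lambda\cdot\alpha .
\]
If $G'\cdot\alpha\le1$ for both choices of $G'$, we obtain two curves lower than $F$ for $\lambda+F$.

If $G'\cdot\alpha\ge2$, then $G'+\alpha$ lies strictly between the distinct curves $G'$ and $s_\alpha G'$. Its product with any curve exceeds $-1$, so it is standard. As $H+F=H'+(G'+\alpha)$, Lemma~\ref{L:ten}(2) and \eqref{E:theta} again give two curves lower than $F$.
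\end{proof}

Put $V_H=V_H^+$ if $H$ is standard. If $F$ is a curve, let $V_F$ be $V_F^+$ with the neighbors of $F$ that are higher for $z$ removed. By Lemma~\ref{L:sub}(2), no curve of $V_F^+$ meets $F$ more than once. Therefore $V_F$ consists of
\begin{itemize}
\item $F$ and its lower neighbors;
\item the curves $Q-F$, where $Q$ is a conic orthogonal to $F$ with at most one component higher than $F$.
\end{itemize}

\begin{definition}
A \defi{step} is a triple $(U,G,U')$ with $G\in U\subset\cH$, $U'\subset U$ and $gJ(U')\subset J(U)$. It gives a right exact sequence
\begin{equation}\label{E:step}
0\to B_{U'}(-G)\xrightarrow{\ g\ }B_U\to B_{U\setminus\{G\}}\to0 .
\end{equation}
The step is \defi{exact in degree $D$} if multiplication by $g$ is injective in degree $D$.
\end{definition}

Given $z$ and a set $V$ closed for $z$, order $\cH$ as follows: first the standard classes, then the curves outside $V$, then the curves in $V$, each group by decreasing $\theta$. We call such an order \defi{admissible}. Of two neighbors, the higher always comes first. Let $U_H$ consist of $H$ and all later elements.

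\begin{lemma}
In an admissible order, $(U_H,H,V_H)$ is a step. We call it a \defi{main step}.
\end{lemma}

\begin{proof}
Let $H$ be standard. Then $V_H\subset U_H$. For a curve $F\notin V_H$, we have $hf\in J(U_H)$ by Lemma~\ref{L:rewrite}. For standard $F\in\cH$ the same proof applies, by Lemma~\ref{L:ten}(2).

Let $H$ be a curve. Each element of $V_H$ is reached from $H$ by passing at most twice to a lower neighbor, so $V_H\subset U_H$. Let $F\notin V_H$. If $F$ is standard or a higher neighbor, it precedes $H$. If $F$ is a curve with $F\cdot H\ge2$, use Lemma~\ref{L:ten}(1). If $F\cdot H=1$, then two other fibers of $H+F$ contain a higher neighbor of $H$, and we use \eqref{E:two}.
\end{proof}

\begin{lemma}\label{L:fixed}
If $D$ is not standard, then a step that is exact in all classes of degree less than $\deg D$ is exact in degree $D$.
\end{lemma}

\begin{proof}
We may assume that $D\cdot E<0$ for a curve $E$, so that $e$ divides all monomials of degree $D$. Let $g\sigma\in J(U)_D$. If $E\notin U$, then $\sigma\in(e)\subset J(U')$. If $E\in U$, then $J(U)_D=eJ(U)_{D-E}$, and we cancel $e$.
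\end{proof}

\subsection{Strategy}
Main steps lead from $\cH$ to any closed set, and their colon ideals should be the $J(V_H)$. We check this up to degree three in \S\ref{S:three}; Proposition~\ref{P:quad} will give the higher degrees. The set $V_F$ attached to a curve need not be closed. In \S\ref{S:high} we reach it from $V_F^+$ by further steps, whose third terms are closed.

\section{Divisors of anticanonical degree at most three}\label{S:three}

\begin{prop}\label{P:three}
Main steps are exact in degree $D$ if $\deg D\le3$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:fixed} we may assume that $D$ is standard, and hence full. The spaces $(B_{V_H})_{D-H}$ surject onto the graded pieces of a filtration of $B_D$. So it suffices to prove
\begin{equation}\label{E:count}
\sum_{H\in\cH}\dim(B_{V_H})_{D-H}\le\deg D .
\end{equation}
This is clear in degree one, and follows from the definition of $V_H^+$ in degree two.

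Let $\deg D=3$. Use the marking in which $\nu=D+\eps z=\delta L-\sum\mu_iE_i$ is dominant. By Lemma~\ref{L:ten}(1), a class $x=D-H$ can contribute to \eqref{E:count} only if $x=F+G$ with $F,G\in V_H$ and $F\cdot G\le1$. If $F\cdot G\le0$, it contributes at most one. A conic with $l$ fibers not contained in $V_H$ contributes at most $\max(0,2-l)$.

Define the \defi{cost} of $x$ as $\varphi(x)=\nu\cdot x-x^2/2$, so that
\[
\varphi(F+G)=\nu\cdot G+1+(\nu-G)\cdot F .
\]
Distinct classes have distinct costs. Say that $x=F+G$ is \defi{blocked at $G$} if two classes $F'+G$, with $F'$ a curve, are cheaper than $x$. This means exactly that $F\notin V_{D-x}^+$.

\smallskip\noindent
{\bf Reduction to seven classes.}
Let $x=F+G$ be as above, and let $\alpha$ be a positive root with $x\cdot\alpha<0$. If $F\cdot\alpha>0$, then $G\cdot\alpha\le-2$ and
\[
F\cdot s_\alpha G=F\cdot G+(F\cdot\alpha)(G\cdot\alpha)<0 .
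\]
This gives $F=s_\alpha G$ and $x\cdot\alpha=0$, a contradiction. So $F\cdot\alpha\le0$, and likewise $G\cdot\alpha\le0$. If $F\cdot\alpha<0$, then $s_\alpha F$ is lower than $F$ for $\nu-G$. Hence each of $F,G$ is negative on at most one such root.

It follows that $x$ is within two simple reflections of $2E_r$, $E_r+E_{r-1}$ or $L-E_1$. The same condition rules out $2E_{r-2}$ and $E_r+E_{r-3}$. It also rules out the fibers of $L-E_3$ containing $E_j$ for $j\ge4$, so that this conic contributes nothing. Writing $a=E_r$, $b=E_{r-1}$, $c=E_{r-2}$ and $Q_i=L-E_i$, we are left with
\[
a+b,\qquad 2a,\quad a+c,\qquad 2b,\quad b+c,\qquad Q_1,\quad Q_2 .
\]
The costs are $\varphi(2E_i)=2\mu_i+2$, $\varphi(E_i+E_j)=\mu_i+\mu_j+1$ and $\varphi(Q_i)=\delta-\mu_i$. Thus $a+b$ is cheaper than $a+c$, $2b$ and $b+c$, and $Q_1$ is cheaper than $Q_2$. Both conics have $a$ and $b$ as components.

\smallskip\noindent
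{\bf Case 1:} $a+b$ is cheaper than $Q_1$.

Then $Q_2$ is blocked at $a$ and at $b$, and contributes nothing. At most one of $2a,a+c$ contributes. If one does, it is cheaper than $Q_1$, so $Q_1$ is blocked at $a$. The same holds for $2b,b+c$ and the curve $b$. The total is at most three.

\smallskip\noindent
{\bf Case 2:} $Q_1$ is cheaper than $a+b$.

Then $a+c$, $2b$ and $b+c$ are blocked, and $Q_1$ contributes at most two. We must show that $a+b$, $2a$ and $Q_2$ together contribute at most one. All but the cheapest of these three are blocked at $a$. Moreover, if $\mu_r+1<\mu_1$, then $Q_2$ is blocked at $L-E_1-E_2$, by $Q_1$ and $L-E_1-E_2+a$.

If $a+b$ is the cheapest, then $Q_2$ is blocked at $a$ and $b$. If $2a$ is the cheapest, then $\mu_r+1<\mu_{r-1}$, so $Q_2$ is blocked at $a$ and $L-E_1-E_2$. If $Q_2$ is the cheapest, we are done unless
\[
\mu_1<\mu_r+1\qquad\text{and}\qquad\delta<\mu_2+\mu_{r-1}+\mu_r+1 .
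\]
Assume these inequalities and write $D=dL-\sum m_iE_i$. Since $z$ is a height, $\mu_i>m_i\ge0$ and $\deg\nu>3$. From $\sum\mu_i\ge2\mu_2+(r-3)\mu_{r-1}+\mu_r$ and $r\ge10$ we get
\[
3<3\delta-\sum\mu_i<\mu_2-(r-8)\mu_{r-1}+3<4-\mu_{r-1}.
\]
Hence $m_{r-1}=m_r=0$, $m_1\le1$ and $d\le m_2+1$. The only such dominant class of degree three is $D=L$. Then $D-Q_2=E_2$, and the component $E_1$ of $Q_2$ is a higher neighbor of $E_2$. So $E_1\notin V_{E_2}$, and $Q_2$ contributes at most one.
\end{proof}

\section{Removing the higher neighbors}\label{S:high}

Fix a height $z$ and a curve $F$. In this section a curve is \defi{high} or \defi{low} according as it is higher or lower than $F$ for $z$. Fix a high neighbor $G$ of $F$, and put
\[
U^-=\{F\}\cup\{\text{neighbors of $F$ not higher than $G$}\},\qquad U=U^-\cup V_F .
\]
We construct a step $(U,G,U')$ with $U'$ closed. As $G$ decreases, these steps lead from $V_F^+$ to $V_F$.

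The \defi{type} of a class $x$ is $(x\cdot F,x\cdot G)$. A conic of type $(0,0)$ is \defi{small} if all its components of type $(0,0)$ are low; then $G$ is its only high component. If $L$ is a twisted cubic of type $(0,0)$, we write $E_j$ for the $r-2$ curves other than $F,G$ that it contracts. We call $L$ \defi{small} if all $E_j$ and all $L-E_j-E_l$ are low. If $L$ is small, so are all the conics $L-E_j$. If $L$ is not small, then at least two of these conics are not small.

We need two facts about a conic $Z$. If $v\cdot Z=0$, then $v^2=-\sum(v\cdot S)^2$, where $S$ runs over one component of each fiber. Taking $v=Y+K_X$ shows that a curve $Y$ with $Y\cdot Z=2$ meets a component twice in $r-6$ fibers. Taking $v=F-G$ shows that if $Z$ has type $(1,1)$, then $r-3$ of its fibers have a component of type $(1,1)$.

\begin{lemma}\label{L:small}
If $L$ is a small twisted cubic, then the $E_j$ and $L-E_j-E_l$ are the only low curves of type $(0,0)$. In particular, there is at most one small twisted cubic.
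\end{lemma}

\begin{proof}
Let $Y,Y'$ be curves of type $(0,0)$ with $Y\cdot Y'\ge2$. A curve orthogonal to a standard class is $E_r$ in some marking that makes the class dominant. So two applications of Lemma~\ref{L:sub}(2) show that $Y+Y'-F-G$ is standard. As $z$ is positive on it, $Y$ and $Y'$ cannot both be low.

Since $r-6>2$, it follows that a low curve $Y=dL-\sum m_jE_j$ of type $(0,0)$ meets each small conic at most once. Hence $m_j\ge d-1$ for all $j$, and $3d-1=\sum m_j\ge8(d-1)$ gives $d\le1$. The sum of the listed curves determines $L$.
\end{proof}

The set $U^-$ is closed for $F+\eps z$, and $G$ is its highest element. Consider an admissible order for $U^-$ and a height $z'$ that defines the same marking as $F+\eps z$. We take $z'=z+cF$ for a generic $c\gg0$, plus a large multiple of a real class chosen as follows: a dominant height in that marking. The elements of $U^-$ may come in a different order for $z'$ than for $z$, but this is harmless. The definition of a main step and the proof of Proposition~\ref{P:three} use only that the standard classes come first, by decreasing $\theta$, and that of two neighbors the higher comes first. From now on we call \emph{every} order with these two properties admissible.

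In particular, there is an admissible order ending with $U^-$ in decreasing order of $z$. It gives a main step $(U^-,G,U_0)$, where $U_0$ is the set $V_G$ formed for $F+\eps z$. Explicitly, $U_0$ consists of
\begin{itemize}
\item $F$, $G$, and the curves of type $(0,0)$ lower than $G$;
\item the curves $Q-G$, where $Q$ is a conic of type $(0,0)$ in which no component other than $Q-F$ is higher than $G$.
\end{itemize}
Let $U_1$ consist of the curves $Q-F$ for small conics $Q$, together with $L-F-G$ if there is a small twisted cubic $L$. Put $U'=U_0\cup U_1$.

\begin{lemma}\label{L:extra}
The triple $(U,G,U')$ is a step, and $U'$ is closed for $F+\eps G+\eps^2z$.
\end{lemma}

\begin{proof}
A small conic has one high component, and $L-G$ has none if $L$ is small. Hence $U'\subset U$. Let $Y\in U\setminus U'$; we show that $gy\in J(U)$. By Lemma~\ref{L:ten}(1) we may assume $Y\cdot G\le1$, and then $Y$ has type $(0,1)$ or $(1,1)$.

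In the first case $Y=Q-G$, where $Q$ has a component of type $(0,0)$ higher than $G$. Neither this component nor $Q-F$ lies in $U$, so \eqref{E:two} applies. In the second case $Y=L-F-G$, where $L$ is not small. For two indices $j$ the conic $L-E_j$ has two high components, so $L-F-E_j\notin U$. Now \eqref{E:two} applies to $G+Y=L-F$.

For closedness, $U_0$ is clearly closed apart from the case of two neighbors $Q-G$ and $Q'-G$. Suppose that $Q-G,Q'-G$, or $Q-F,Q'-F$, are neighbors, where $Q,Q'$ have type $(0,0)$ and $\alpha=Q-Q'$ has $z\cdot\alpha>0$. The components of $Q'$ are the $s_\alpha S$, with $S$ a component of $Q$. Since $S\cdot\alpha\le0$, the curve $s_\alpha S$ is not higher than $S$. So the defining condition passes from $Q$ to $Q'$.

The other lower neighbors of $Q-F\in U_1$ are components of $Q$, and lie in $U_0$. The lower neighbors of $L-F-G$ that are not of type $(1,1)$ are components of $L-F$ or $L-G$, and lie in $U'$. A neighbor of type $(1,1)$ has the form $2L-F-G-E_i-E_j-E_l$. If it were lower, then $2L-E_i-E_j-E_l-E_p-E_q$ would be lower than $L-E_p-E_q$, contradicting Lemma~\ref{L:small}.
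\end{proof}

\begin{prop}\label{P:extra}
If $D$ is standard and $(U^-,G,U_0)$ is exact in degree $D$, then so is $(U,G,U')$.
\end{prop}

\begin{proof}
Let $g\sigma\in J(U)_D$. Since $J(U)\subset J(U^-)$, we have $\sigma\in J(U_0)$. So we are done unless some monomial $m\notin J(U')$ of degree $D-G$ has a factor in $U_1$. We show that in this case every $H\in\cH$ with $D-H\in\Gamma$ lies in $U$. Then $J(U)_D=0$, so $\sigma=0$. We start with two restrictions on $m$.

(A) If two factors of $m$ meet, then their sum $Z$ is a conic with at most one fiber not contained in $U'$. The curves of $U'$ meet $F$ and $G$ at most once, and at most one of them has type $(1,1)$. By the two facts about conics, $Z$ has type $(0,0)$, $(0,1)$ or $(1,0)$. In the last case $L=Z+F$ is small, because all but at most one of the $L-F-E_j$ lie in $U_1$.

(B) If $L$ is small, then $J(U')$ contains all sections of the twisted cubic $T_j=2L-F-G-E_j$. Indeed, these are spanned by multiples of the equations of the curves $T_j-E_p-E_q$, which have type $(1,1)$ and are not in $U'$. So no divisor of $m$ has degree $T_j$.

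Since $D\cdot G\ge0$, some factor of $m$ meets $G$.

\smallskip\noindent
{\bf Case 1:} No factor has type $(1,1)$.

Then $m$ has factors $Q-F$ and $Q'-G$, with $Q$ small. Any two such factors are disjoint by (A), so $Q\cdot Q'=0$ and $Q'=Q$. Suppose that a factor $Y$ of type $(0,0)$ has $Y\cdot Q>0$. Then $L=Q+Y$ is small by (A), $Y$ is some $E_j$, and $Y+(Q-F)+(Q-G)=T_j$. This contradicts (B). Hence $D\cdot Q=0$, so every $H$ in question is a component of $Q$ and lies in $U$.

\smallskip\noindent
{\bf Case 2:} $Y=L-F-G$ is a factor, with $L$ small.

By (A), only $F$ and $G$ can be factors meeting $Y$. A factor $Y'$ disjoint from $Y$ has $L\cdot Y'=F\cdot Y'+G\cdot Y'\le1$. So all factors are among
\[
Y,\quad F,\quad G,\quad E_j,\quad L-F-E_j,\quad L-G-E_j .
\]
All components of $L-F$ lie in $U$, so we are done if $D\cdot(L-F)=0$. This holds when neither $F$ nor any $L-G-E_j$ is a factor.

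Suppose that $L-F-E_j$ is a factor. Then (B) excludes $F$, and (A) excludes $L-G-E_l$ for $l\ne j$. As $D\cdot(L-F-E_j)\ge0$, the curve $E_j$ is a factor, and (B) excludes $L-G-E_j$. So we are done.

Suppose that $G$ is a factor. Then (B) excludes all $L-G-E_j$, and $D\cdot G\ge0$ shows that $y^2$ divides $m$. By \eqref{E:two}, $gy$ is a combination of other fibers of $L-F$, so $fgy^2\in J(U')$ by (B). Thus $F$ is not a factor, and we are done.

In the remaining case $D\cdot(L-G)=1$. We claim that every $H\in\cH$ with $H\cdot(L-G)\le1$ lies in $U$. Such an $H$ is a curve. If it is a neighbor of $F$ other than $G$, then it is $E_j$, or $L-G-E_j$, or
\[
dL-(d-1)G-E_{j_1}-\dots-E_{j_{2d}}=\sum_{i=1}^d\bigl(L-E_{j_{2i-1}}-E_{j_{2i}}\bigr)-(d-1)G
\]
with $d\ge1$. All of these are low. If $H$ meets $F$, then $H+F$ is a conic, and the previous argument applies to the components of its other fibers. So no component of $H+F$ other than $G$ is high, and $H\in V_F$.
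\end{proof}

\section{The Koszul property}\label{S:end}

\subsection{The ring $B$}\label{S:koszulB}

\begin{theorem}\label{T:B}
If $X$ is cubic-generic and $r\ge10$, then $B$ is Koszul.
\end{theorem}

\begin{proof}
Write $\tau_i(M)=\Tor_i^B(M,k)$. Let $\mathcal F$ consist of the final segments of all admissible orders, which include all closed sets, and of all sets $V_F$. The third term of each of our steps lies in $\mathcal F$, by Lemmas~\ref{L:closed} and~\ref{L:extra}. We prove the following by induction on $n=\deg D$:
\begin{enumerate}
\item the main steps and the steps of \S\ref{S:high} are exact in degree $D$;
\item $\tau_i(B_V)_D=0$ for all $V\in\mathcal F$ and $i\ne n$.
\end{enumerate}
Only the finitely many $H$ with $D-H\in\Gamma$ affect degree $D$, so all chains of steps below are in effect finite.

Consider a main step. For $n\le3$ it is exact by Proposition~\ref{P:three}, so let $n\ge4$. Let $N$ and $M$ be the kernel and the image of $h\colon B_{V_H}(-H)\to B_{U_H}$. By induction, $N$ vanishes in degrees less than $n$, and $\tau_2(B_{V_H})_{D-H}=0$. Hence $\tau_2(M)_D=0$ and $\tau_1(M)_D\cong N_D$. Since $J(U_H)$ is generated in degree one, we get an exact sequence
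\[
0\to\tau_2(B_{U_H})_D\to\tau_2(B_{U_H\setminus\{H\}})_D\to N_D\to0 .
\]
Following the order to its end, all these groups $\tau_2$ embed in $\tau_2(k)_D$. This vanishes by Proposition~\ref{P:quad}, so $N_D=0$. The steps of \S\ref{S:high} are now exact in degree $D$ by Lemma~\ref{L:fixed} and Proposition~\ref{P:extra}. This proves (1).

For each step, \eqref{E:step} therefore gives an exact sequence
\[
\tau_i(B_U)_D\to\tau_i(B_{U\setminus\{G\}})_D\to\tau_{i-1}(B_{U'})_{D-G},
\]
whose last term vanishes for $i\ne n$ by induction. Starting from $B_\cH=B$, the main steps give (2) for final segments. Starting from the closed set $V_F^+$, the steps of \S\ref{S:high} give (2) for $V_F$. The theorem is the case $V=\emptyset$.
\end{proof}

\subsection{Main result}
Say that a $\Pic(X)$-graded algebra has property $(K_p)$ if $\Tor_i(k,k)_D=0$ whenever $i\le p$ and $\deg D>i$.

\begin{lemma}\label{L:plus}
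Let $X$ be very general or cubic-generic, with $r\ge8$. Then $A=\Cox^+(X)$ has $(K_p)$ if and only if $R=\Cox(X)$ has $(K_p)$.
\end{lemma}

\begin{proof}
Let $P$ be standard of degree $\le0$. Its dominant form involves some $C_i$, so $P$ is positive on all standard classes of positive degree. Hence the curves orthogonal to $P$ are pairwise disjoint, and generate a polynomial ring $S_P\subset A$. The degrees occurring in $S_P$ are the $D\in\Gamma$ with $\pi(P+D)=\pi(P)$. The other degrees form an ideal, so $S_P$ is an algebra retract of $A$. Consequently $\Tor^A_q(S_P,k)$ embeds in $\Tor_q^A(k,k)$ (cf.\ \cite{He}). Indeed, $S_P\subset A$ acts trivially on $k$, so
\[
k\otimes^{\mathbf L}_Ak\cong(k\otimes^{\mathbf L}_{S_P}k)\otimes_k(S_P\otimes^{\mathbf L}_Ak).
\]

Filter the $A$-module $R/A$ by the value of $\pi$. By \S\ref{S:notation}, the graded pieces are direct sums of modules $H^0(X,P)\otimes S_P$, with $P$ as above. Put $M_q=\Tor_q^A(R,k)$. Then $M_0$ lives in degrees $\le0$. For $q\ge1$, if $(M_q)_D\ne0$, then $\Tor_q^A(k,k)_{D-P}\ne0$ for some effective $P\ne0$ of degree $\le0$. We use the spectral sequence
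\[
E^2_{j,q}=\Tor_j^R(M_q,k)\ \Longrightarrow\ \Tor^A_{j+q}(k,k).
\]

Suppose that $R$ has $(K_p)$. We argue by induction on the product of $D$ with an ample class. For $q\le p$, the parts of $M_q$ that contribute to the class $D$ then have degree $\le q$. So $(E^2_{j,q})_D=0$ if $j+q\le p$ and $\deg D>j+q$, and $A$ has $(K_p)$.

Suppose that $A$ has $(K_p)$, and that $R$ has $(K_{i-1})$ for some $i\le p$. Then $M_q$ lives in degrees $\le q$ for $q\le p$. The differentials leaving $E^2_{i,0}$ land in degrees $\le i-1$, so $\Tor_i^R(M_0,k)$ lives in degrees $\le i$. The kernel of $M_0\to k$ lives in degrees $\le0$, and the long exact sequence gives $(K_i)$ for $R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:quad}]
Let $p=2$ if $r\in\{8,9\}$, and let $p$ be arbitrary if $r\ge10$. We must prove $(K_p)$ for $\Cox(X)$ and $\Cox^+(X)$. By Lemma~\ref{L:plus}, it is enough to treat one of them.

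Let $X$ be cubic-generic. Then $B=\Cox(X)/(s)$ has $(K_p)$ by Proposition~\ref{P:quad} and Theorem~\ref{T:B}. As $s$ is a nonzerodivisor of degree $9-r\le1$, the change of rings sequence gives $(K_p)$ for $\Cox(X)$.

Now vary the points, starting from a cubic-generic surface $X_0$, and fix $i\le p$ and $D$ with $\deg D>i$. The part of degree $D$ of the bar complex of $\Cox^+(X)$ involves finitely many classes $P+N\in\Gamma$. We have $h^0(X,P+N)=h^0(X,P)$ near $X_0$, and $P$ has no higher cohomology on $X_0$. So these dimensions are constant near $X_0$, and we obtain a finite complex of vector bundles. By semicontinuity, $\Tor_i^{\Cox^+(X)}(k,k)_D$ vanishes on a dense open subset of $(\bP^2)^r$. There are countably many pairs $(i,D)$, which settles the very general case.

Finally, let $X$ be a del Pezzo surface of degree one, so that $\Cox^+(X)=\Cox(X)$. All members of the pencil $|{-K_X}|$ are integral. Blow up its base point. A class $D\in\Pic(X)$ that is trivial on the generic member becomes a multiple of the fiber. It is also orthogonal to the exceptional section, so $D=0$. Thus $X$ becomes cubic-generic over the algebraic closure of $k(t)$. Property $(K_2)$ is unaffected by extension of the ground field.
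\end{proof}

\end{document}
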